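# Linear regression under the quantile risk: finite variance is as good as Gaussian noise, for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hanchi, Maddison and Erdogdu computed the minimax quantile risk of linear regression with Gaussian noise for every input distribution. They matched it under finite-variance noise when the inputs have fourth moments and the sample size exceeds a threshold depending on those moments. We remove both conditions. For every input distribution, conditionally centred noise of bounded variance has the same sample complexity as Gaussian noise, up to an absolute constant. Misspecification adds one explicit term, which we show is necessary and of the right order. We also treat $p$-th power errors.

## 1. Setting and previous results

Fix $\delta\in(0,1/4]$ and put $k=\lceil\log(1/\delta)\rceil$. The letters $c,C$ denote positive absolute constants. We write $g$ for a standard Gaussian vector and $\epsilon_i$ for Rademacher signs, independent of everything else.

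We observe i.i.d. copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, where $X\sim P_X$ and $\Sigma=EXX^\top\succ0$. For an error function $e$, let $w^*$ minimize $Ee(\langle w,X\rangle-Y)$. Let $\mathcal E(w)$ be the excess error and $\xi=Y-\langle w^*,X\rangle$ the noise. Unless stated otherwise, $e(t)=t^2/2$. Then $E[\xi X]=0$ and $\mathcal E(w)=\frac12\|w-w^*\|_\Sigma^2$, where $\|v\|_\Sigma^2=v^\top\Sigma v$.

For a class $\mathcal P$ and an estimator $\hat w$ using $n$ observations, $R_{n,\delta}(\mathcal P,\hat w)$ is the supremum over $\mathcal P$ of the $(1-\delta)$-quantile of $\mathcal E(\hat w)$. Its infimum over estimators is $R^*_{n,\delta}(\mathcal P)$. For fixed $P_X$ and $\sigma$, consider three classes:

- $\mathcal P_G$: the noise is $N(0,\sigma^2)$ and independent of $X$.
- $\mathcal P_2$: $E[\xi^2\mid X]\le\sigma^2$.
- $\mathcal P_2^b$, for $0\le b\le\sigma$: the members of $\mathcal P_2$ with $|E[\xi\mid X]|\le b$.

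Thus $\mathcal P_G\subset\mathcal P_2^0\subset\mathcal P_2^\sigma=\mathcal P_2$. Noise in $\mathcal P_2^0$ may be heavy-tailed, skewed and dependent on $X$.

**The results of [EME].** Let $S_n=\sum_{i\le n}X_iX_i^\top$. For a large family of error functions, [EME, §2] proves that $G_{n,\delta}:=R^*_{n,\delta}(\mathcal P_G)$ is the $(1-\delta)$-quantile of $\mathcal E(w^*+\sigma S_n^{-1/2}g)$. This variable is $+\infty$ when $S_n$ is singular.

Given a norm, let $\Gamma_{n,\delta}$ be the $(1-\delta)$-quantile of $\|S_n^{-1/2}g\|$, with the same convention. For the square error and the norm $\|\cdot\|_\Sigma$,
$$G_{n,\delta}=\tfrac12\sigma^2\Gamma_{n,\delta}^2.\tag{1}$$

For non-Gaussian noise, [EME, §3] proves $R^*_{N,\delta}(\mathcal P_2)\asymp\sigma^2(d+k)/N$, provided that $\tilde X=\Sigma^{-1/2}X$ has fourth moments and
$$N\ge C\Big[\big(1+\|E(\tilde X\tilde X^\top-I)^2\|_{\rm op}\big)\log(6d)+k\sup_{\|v\|_2=1}E\langle v,\tilde X\rangle^4\Big].\tag{2}$$

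**Other results.**

- Tournament and trimmed-mean estimators [LM1, LL, OR] attain this rate up to factors depending on small-ball constants or on $\theta=\sup_{v\ne0}\|v\|_\Sigma/E|\langle v,X\rangle|$. These factors can grow with $d$.
- Aggregating least squares over $k$ blocks [HS, Mi] multiplies the constant-confidence sample size by $k$.
- The distribution-free bound of [MVZ] uses a nonlinear predictor and assumes a bound on $E[Y^2\mid X]$ rather than on the noise.
- The recent infinite-variance estimation bounds of [TLSJ] assume fourth moments and use [EME] as the finite-variance benchmark.

To my knowledge, no previous result matches $G_{n,\delta}$ for arbitrary $P_X$.

## 2. New results

Let $\lambda_{n,\delta}$ be the largest $\lambda\ge0$ such that $P(S_n\succeq n\lambda\Sigma)\ge1-\delta/2$.

**Theorem 1.** There is an estimator $\hat w$, depending only on $\Sigma$ and $\delta$, such that for every $P_X$, every $n\ge1$, every $N\ge C\max(n,k)$ and all $0\le b\le\sigma$,
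$$R_{N,\delta}(\mathcal P_2^b,\hat w)\le C\left[\frac nN\,G_{n,\delta}+\frac{b^2(d+k)}{N\lambda_{n,\delta}^2}\right].$$
The second term is read as zero when $b=0$.

Let $n_{\varepsilon,\delta}(\mathcal P)$ be the least $n$ with $R^*_{n,\delta}(\mathcal P)\le\varepsilon$. Let $n^*=\min\{n:\lambda_{n,\delta}\ge3/4\}$ be the critical sample size of [EME, §5]. It is always finite, by the law of large numbers.

**Corollary 2.** For every $P_X$:

(a) If $0<\varepsilon\le\sigma^2$, then $\;n_{\varepsilon,\delta}(\mathcal P_G)\le n_{\varepsilon,\delta}(\mathcal P_2^0)\le C\,n_{\varepsilon,\delta}(\mathcal P_G)$.

(b) If $N\ge C\max(n^*,k)$, then $R^*_{N,\delta}(\mathcal P_2)\asymp\sigma^2(d+k)/N$.

Part (a) holds even when the risk is far above $\sigma^2(d+k)/N$. Part (b) contains the square-error minimaxity theorem of [EME] up to constants, because [EME, §5] bounds $n^*$ by the right side of (2).

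The improvement in (b) is strict. Take $X=\sqrt d\,T\mathbf e_J$, with $J$ uniform on $[d]$ and independent of $T$, where $ET^2=1$, $T^2\ge0.9$ and $ET^4=\infty$. Chernoff's bound gives $n^*\le Cd\log(2d/\delta)$. Yet (2) never holds, and $\theta^2\ge d$.

The centred case extends to other norms and needs no moments of $X$.

**Theorem 3.** Fix a norm on $\mathbb R^d$. Let $Y=\langle w^*,X\rangle+\xi$, with $X$ arbitrary, $E[\xi\mid X]=0$ and $E[\xi^2\mid X]\le\sigma^2$. Suppose $\kappa\ge1$ is such that, almost surely, for all $z_1,\dots,z_N\in\mathbb R^d$,
$$E\Big[\big\|\textstyle\sum_i\epsilon_i\xi_iz_i\big\|\,\Big|\,X_1,\dots,X_N\Big]\le\kappa\sigma\,E\big\|\sum_ig_iz_i\big\|.\tag{3}$$
An estimator depending only on the norm and $\delta$ satisfies, whenever $N\ge C\max(n,k)$,
$$P\big(\|\hat w-w^*\|\le C\kappa\sigma\sqrt{n/N}\,\Gamma_{n,\delta}\big)\ge1-\delta.$$

For inner-product norms, (3) always holds with $\kappa=\sqrt{\pi/2}$. Indeed, its left side is at most $\sigma(\sum\|z_i\|^2)^{1/2}$, while Jensen's inequality in orthonormal coordinates gives
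$$E\big\|\textstyle\sum_i g_iz_i\big\|\ge\sqrt{2/\pi}\,\big(\sum_i\|z_i\|^2\big)^{1/2}.\tag{4}$$

**Corollary 4.** Let $e(t)=|t|^p/[p(p-1)]$ with $p>2$, and let $P_X$ have $p$-th moments. Let $\mathcal Q_p\supset\mathcal P_G$ be the class with $E[\xi\mid X]=0$ and $E[|\xi|^p\mid X]\le\sigma^pE|g_1|^p$. For $N\ge C\max(n,k)$,
$$R^*_{N,\delta}(\mathcal Q_p)\le C_p\,\frac nN\,R^*_{n,\delta}(\mathcal P_G).$$

The $p$-th power theorem of [EME] allows misspecification, but needs $2p-2$ noise moments, fourth input moments and a moment-dependent sample size.

Neither the second term of Theorem 1 nor the distinction between $N$ and $n$ can be dropped.

**Proposition 5.**

(a) Let $0<\lambda\le1/4$, $0<b\le\sigma$ and $N\ge(d+k)/\lambda$. There is a $P_X$ with $\lambda_{n,\delta}\ge\lambda$ for all $n\ge8d\log(2d/\delta)$, and
$$R^*_{N,\delta}(\mathcal P_2^b)\ge c\,\frac{b^2(d+k)}{N\lambda^2}.$$

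(b) For every $n$ and $\delta$, the ratio $R^*_{n,\delta}(\mathcal P_2^0)/G_{n,\delta}$ is unbounded over one-dimensional designs with $G_{n,\delta}<\infty$.

Finally, Corollary 2(b) does not require knowledge of $\Sigma$.

**Proposition 6.** For $N\ge C\max(n,k)$, the min-max estimator $\tilde w$ of [EME], with trimming level a suitable absolute multiple of $k$, satisfies
$$R_{N,\delta}(\mathcal P_2,\tilde w)\le C\,\frac{\sigma^2(d+k)}{N\lambda_{n,\delta}^2}.$$

**Scope.** The constants are large, and no computational efficiency is claimed. For $b>0$, the second term of Theorem 1 is sharp in the worst case over designs, not necessarily for each design.

**Method.** Weighted least squares estimates a functional $\langle u,w^*\rangle$ by $\sum a_iY_i$, where $\sum a_iX_i=u$. Clipping the terms controls heavy tails, but at high-leverage points it can also erase the signal. The main new step, Lemma 8, shows that any two plausible residual vectors admit common weights at which neither is clipped.

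The use of clipped sums and exceedance counts follows [LM2]. The preimage count in Lemma 8 is similar in spirit to [PP]. Lemma 10 uses the sprinkling argument of [ACCFR].

## 3. An exponential moment bound

Let $U$ be the dual unit ball, so that $\|v\|=\max_{u\in U}\langle u,v\rangle$. We use the following published facts.

- **(T1) Symmetrization and contraction** [BLM, Ch. 11]. If the $Z_i$ are independent and $\chi$ is $\Lambda$-Lipschitz with $\chi(0)=0$, then
$$E\sup_{u\in U}\sum_i\big[\chi(\langle u,Z_i\rangle)-E\chi(\langle u,Z_i\rangle)\big]\le2\Lambda E\Big\|\sum_i\epsilon_iZ_i\Big\|.$$
- **(T2)** [KR, Theorem 1.1(a)]. Let $Z=\sup_f\sum_if_i(Z_i)$ over a countable family, with independent $Z_i$ and centred summands in $[-1,1]$. Let $V$ be the supremum of the variances of the sums. For every $t>0$, $\log Ee^{tZ}\le C_t(EZ+V)$, where $C_t$ depends only on $t$.
- **(T3) Self-bounding functions** [BLM, Theorem 6.12]. If $Z=\max_f\sum_if_i(Z_i)$, with independent $Z_i$ and summands in $\{0,1\}$, then $\log Ee^{tZ}\le(e^t-1)EZ$.
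- **(T4) The strong (B)-theorem** [CFM]. For a symmetric convex body $K$, the map $(t_1,\dots,t_d)\mapsto P\big(g\in\operatorname{diag}(e^{t_1},\dots,e^{t_d})K\big)$ is log-concave.

Let $\psi(t)=\max(-2,\min(t,2))$. For $z=(z_1,\dots,z_N)\in(\mathbb R^d)^N$, define
$$L(z)=\max_{u\in U}\Big|\sum_i\psi(\langle u,z_i\rangle)\Big|,\qquad M_j(z)=\max_{u\in U}\#\{i:\langle u,z_i\rangle^2\ge2^{2^j}\},\qquad H(z)=\sum_{j\ge0}M_j(z).$$

**Lemma 7.** Let $Z_1,\dots,Z_N$ be independent, square-integrable random vectors. Put $V=\sup_{u\in U}\sum_iE\langle u,Z_i\rangle^2$ and $D=V+E\|\sum\epsilon_iZ_i\|$. For every $t>0$,
$$\log Ee^{tH(Z)}\le C_tD,\qquad\log Ee^{tL(Z)}\le t\Big\|\sum_iEZ_i\Big\|+C_tD.$$

*Proof.* Put $T_j=2^{2^{j-1}}$ and $\chi_j(x)=\min\{1,(2|x|/T_j-1)_+\}$. This function is $2/T_j$-Lipschitz, and $\mathbf 1\{|x|\ge T_j\}\le\chi_j(x)\le4x^2/T_j^2$. By (T1), $EM_j\le4D/T_j$.

Apply Hölder's inequality with exponents $(j+1)(j+2)$, whose reciprocals sum to one, and then (T3):
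$$\log Ee^{tH}\le4D\sum_{j\ge0}\frac{e^{t(j+1)(j+2)}}{T_j}.$$
The series converges because $T_j$ grows doubly exponentially.

Since $\psi$ is odd, $U$ is symmetric and $|\psi(x)-x|\le x^2$,
$$L(Z)\le\Big\|\sum_iEZ_i\Big\|+V+\sup_{u\in U}\sum_i\big[\psi(\langle u,Z_i\rangle)-E\psi(\langle u,Z_i\rangle)\big].$$
By continuity, the supremum may be restricted to a countable dense set. Its mean is at most $2D$ by (T1). Its summands are bounded by $4$, and each sum has variance at most $V$. Apply (T2) after rescaling. ∎

## 4. The estimator

Let $m=C_1k$, where $C_1$ is a large absolute integer fixed in Section 6. For $S\succ0$, put
$$\gamma(S)=E\|S^{-1/2}g\|,\qquad\tau(S)=\max_{u\in U}(u^\top S^{-1}u)^{1/2}.$$
Both are $+\infty$ for singular $S$. Both are nonincreasing in the positive semidefinite order and homogeneous of degree $-1/2$.

**Weights.** Let $\mu$ be the law of $\omega=(2^{-\ell_1},\dots,2^{-\ell_N})$, where the $\ell_i$ are independent and
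$$P(\ell_i=j)=\frac1{(j+1)(j+2)},\qquad j\ge0.$$
Write $S_\omega=\sum_i\omega_iX_iX_i^\top$. For $f\in\{\gamma,\tau\}$, let $\hat f$ be the $3/4$-quantile under $\mu$ of
$$f^\#(\omega)=\max_{|J|\le m}f\Big(\sum_{i\notin J}\omega_iX_iX_i^\top\Big).$$
Call the design *regular* if $\hat\gamma$ and $\hat\tau$ are finite. On other designs the estimator returns $0$. For a regular design, put
$$\mathcal W_0=\{\omega:\gamma^\#(\omega)\le\hat\gamma,\ \tau^\#(\omega)\le\hat\tau\},\qquad\mathcal W=\{\omega:\gamma(S_\omega)\le\hat\gamma,\ \tau(S_\omega)\le\hat\tau\}.$$
Then $\mu(\mathcal W_0)\ge1/2$. Changing at most $m$ coordinates of an element of $\mathcal W_0$ gives an element of $\mathcal W$.

**Plausible residuals.** For $\omega\in\mathcal W$, set $B_i=\sqrt{\omega_i}\,S_\omega^{-1}X_i$ and $A_i=\sqrt{\omega_i}\,B_i$. Then
$$\sum_iB_iB_i^\top=S_\omega^{-1},\qquad\sum_i\langle u,A_i\rangle X_i=u.\tag{5}$$
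For $r\in\mathbb R^N$, define
$$F(\omega,r)=H\big((r_iB_i)_i\big)+L\big((r_iA_i)_i\big),\qquad\Psi(r)=\sum_{\omega\in\mathcal W}\mu(\omega)e^{6F(\omega,r)}.$$
Call $r$ *plausible* if $\Psi(r)<e^{m-1}$.

**Lemma 8 (common weights).** Fix a regular design, plausible vectors $r,r'$, and $u\in U$. There is $a\in\mathbb R^N$ with
$$\sum_ia_iX_i=u,\qquad|\langle a,r\rangle|+|\langle a,r'\rangle|\le m.$$

*Proof.* Put $t_i=\max(|r_i|,|r_i'|)$ and $\bar F(\omega)=F(\omega,r)+F(\omega,r')$. For $\omega\in\mathcal W$, write
$$\rho(\omega)=u^\top S_\omega^{-1}u,\qquad y_i=\langle u,B_i\rangle,\qquad h_i=\omega_iX_i^\top S_\omega^{-1}X_i\in[0,1].$$
By the Sherman–Morrison formula, doubling $\omega_i$ decreases $\rho$ by $y_i^2/(1+h_i)$. Halving $\omega_i$ increases $\rho$ by $y_i^2/(2-h_i)$.

*Step 1: a maximization.* Fix $\omega^0\in\mathcal W_0$. Consider the dyadic vectors $\omega\le\omega^0$ that differ from $\omega^0$ in at most $m$ coordinates, all having $t_i>0$. These vectors lie in $\mathcal W$. Among them, maximize
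$$\Phi(\omega)=\rho(\omega)-\sum_{i:\,t_i>0}\frac2{t_i^2\omega_i}.$$
Since $\rho\le\hat\tau^2$, only finitely many of them satisfy $\Phi(\omega)\ge\Phi(\omega^0)$. So a maximizer exists. Choose one and call it $\omega=T(\omega^0)$.

If coordinate $i$ was changed, then $\ell_i\ge1$ and doubling $\omega_i$ is allowed. Optimality gives $y_i^2/(1+h_i)\ge1/(t_i^2\omega_i)$. Hence every changed coordinate belongs to
$$O(\omega)=\{i:\ \ell_i\ge1,\ \ y_i^2t_i^2\ge2^{\ell_i}\}.$$
This set is determined by $\omega$, without reference to $\omega^0$.

If $|O(\omega)|<m$, then halving any coordinate with $t_i>0$ is also allowed. Optimality gives $y_i^2/(2-h_i)\le2/(t_i^2\omega_i)$. Therefore
$$|O(\omega)|<m\quad\Longrightarrow\quad\sqrt{\omega_i}\,|y_i|\,t_i\le2\ \text{ for all }i.\tag{6}$$

*Step 2: counting preimages.* Let $\nu_i=\#\{j\ge0:y_i^2t_i^2\ge2^{2^j}\}$. By the definition of $H$, we have $\sum_i\nu_i\le\bar F(\omega)$.

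For $i\in O(\omega)$ we have $\nu_i\ge\lfloor\log_2\ell_i\rfloor+1$. Thus $\nu_i\ge1$, $\ell_i+1\le2^{\nu_i}$ and $\ell_i+2\le3^{\nu_i}$. In particular, $|O(\omega)|\le\bar F(\omega)$.

Every preimage of $\omega$ under $T$ agrees with $\omega$ outside $O(\omega)$. Since $\mu$ is a product measure,
$$\mu(T^{-1}\{\omega\})\le\mu(\omega)\prod_{i\in O(\omega)}(\ell_i+1)(\ell_i+2)\le\mu(\omega)\,6^{\bar F(\omega)}\le\mu(\omega)e^{2\bar F(\omega)}.$$

*Step 3: conclusion.* Suppose $\bar F\ge m$ on all of $T(\mathcal W_0)$. Summing the last display and using Cauchy–Schwarz gives
$$\frac12\le\mu(\mathcal W_0)\le e^{-m}\sum_{\omega\in\mathcal W}\mu(\omega)e^{3\bar F(\omega)}\le e^{-m}\sqrt{\Psi(r)\Psi(r')}<e^{-1},$$
a contradiction. So some $\omega\in T(\mathcal W_0)$ has $\bar F(\omega)<m$.

For this $\omega$, take $a_i=\langle u,A_i\rangle=\sqrt{\omega_i}\,y_i$. By (5), $\sum a_iX_i=u$. By (6), all the numbers $a_ir_i$ and $a_ir_i'$ lie in $[-2,2]$, where $\psi$ is the identity. Hence
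$$|\langle a,r\rangle|+|\langle a,r'\rangle|\le L\big((r_iA_i)_i\big)+L\big((r'_iA_i)_i\big)\le\bar F(\omega)<m.\qquad∎$$

**Definition of $\hat w$.** Call $(w,s)\in\mathbb R^d\times(0,\infty)$ *admissible* if $r=\big((Y_i-\langle w,X_i\rangle)/s\big)_i$ is plausible. For two admissible pairs and any $u\in U$, Lemma 8 gives $\langle u,w'-w\rangle=s\langle a,r\rangle-s'\langle a,r'\rangle$. Therefore
$$\|w-w'\|\le m\max(s,s').$$

The function $F(\omega,\cdot)$ is upper semicontinuous. It is locally bounded uniformly in $\omega\in\mathcal W$, because $\|B_i\|\le\hat\tau$. So $\Psi$ is upper semicontinuous, and $\Psi(0)\le1$. The admissible set is thus open and nonempty. Let $s_*$ be the infimum of $s$ over it, and fix an enumeration of the rational pairs.

- If $s_*>0$, take $\hat w$ from the first rational admissible pair with $s<2s_*$.
- If $s_*=0$, take $w_j$ from the first rational admissible pair with $s<1/j$. This sequence is Cauchy. Let $\hat w$ be its limit.

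This defines a measurable estimator satisfying
$$\|\hat w-w\|\le2ms\quad\text{for every admissible }(w,s).\tag{7}$$

## 5. From the Gaussian risk to the design

Call a Borel set $\mathcal C$ of positive definite matrices *$n$-typical* if it is convex, upward closed in the semidefinite order, and $P(S_n\notin\mathcal C)\le\sqrt\delta$.

**Lemma 9.** If $\Gamma=\Gamma_{n,\delta}<\infty$, there is an $n$-typical set on which $\gamma\le C\Gamma$ and $\tau\le C\Gamma/\sqrt k$.

*Proof.* Take $\mathcal C=\{S\succ0:P(\|S^{-1/2}g\|\le\Gamma)\ge1-\sqrt\delta\}$. Markov's inequality gives $P(S_n\notin\mathcal C)\le\sqrt\delta$. Anderson's inequality shows that $\mathcal C$ is upward closed.

For convexity, take $S,S'\in\mathcal C$ and $t\in[0,1]$. A linear change of variables makes both matrices diagonal and replaces the ball of radius $\Gamma$ by another symmetric convex body. In these coordinates, (T4) gives $S^{1-t}S'^{\,t}\in\mathcal C$. The matrix $(1-t)S+tS'$ dominates this one, so it also lies in $\mathcal C$.

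For $S\in\mathcal C$, projecting on a maximizing $u$ gives $P(\tau(S)|g_1|>\Gamma)\le\sqrt\delta\le1/2$. Hence $\Gamma\ge c\sqrt k\,\tau(S)$. The variable $\|S^{-1/2}g\|$ has median at most $\Gamma$. Its standard deviation is at most $\tau(S)$, by the Gaussian Poincaré inequality. Thus $\gamma(S)\le\Gamma+\tau(S)\le C\Gamma$. ∎

**Lemma 10 (deletions).** Let $\mathcal C$ be $n$-typical and $N\ge C\max(n,k)$, with $C$ sufficiently large in terms of $C_1$. Let $I$ be a uniformly random subset of $[N]$, independent of the design. With probability at least $1-\delta/16$,
$$\frac{128n}N\sum_{i\in I\setminus J}X_iX_i^\top\in\mathcal C\quad\text{for all }|J|\le2m.\tag{8}$$

*Proof.* Form $I'$ by keeping each element of $I$ independently with probability $1/2$. Put $S'=\frac{128n}N\sum_{i\in I'}X_iX_i^\top$. If (8) fails for some $J$, then $I'$ avoids $J$ with conditional probability at least $4^{-m}$. In that case $S'\notin\mathcal C$, by upward closure. So (8) fails with probability at most $4^mP(S'\notin\mathcal C)$.

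By Chernoff's bound, $|I'|\ge N/8$ except with probability $e^{-N/32}$. Given such an $I'$, form $q=\lfloor N/(8n)\rfloor\ge N/(16n)$ disjoint blocks of size $n$ inside it. Call a block good if its Gram matrix lies in $\mathcal C$. Fewer than $q/8$ blocks are good with probability at most
$$\sum_{j\le q/8}\binom qj(\sqrt\delta)^{7q/8}\le2^{5q/8}(\sqrt\delta)^{7q/8}\le\delta^{q/8}.$$
Otherwise, $S'$ dominates the average of the good Gram matrices, so $S'\in\mathcal C$.

The failure probability is therefore at most $4^m(e^{-N/32}+\delta^{N/(128n)})$. This is at most $\delta/16$ for large $C$. ∎

Under $\mu$, the set $\{i:\omega_i=1\}$ is uniformly distributed. Take it as $I$. By Markov's inequality, with probability at least $1-\delta/4$ over the design, (8) holds on a set of $\mu$-measure at least $3/4$. Applied to the set in Lemma 9, this shows that with probability at least $1-\delta/4$ the design is regular and
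$$\hat\gamma+\sqrt k\,\hat\tau\le C\sqrt{n/N}\,\Gamma_{n,\delta}.\tag{9}$$
If the norm is $\|\cdot\|_\Sigma$ and $\lambda_{n,\delta}>0$, we may also use the $n$-typical set $\{S\succeq n\lambda_{n,\delta}\Sigma\}$. With probability at least $1-\delta/4$, this gives
$$\hat\tau^2\le\frac{128}{N\lambda_{n,\delta}}.\tag{10}$$

## 6. Proofs of the upper bounds

### Theorems 1 and 3

We may assume the claimed bounds are finite. Condition on a regular design. Write $\xi=(\xi_i)_{i\le N}$ and put
$$f_i=E[\xi_i\mid X_i],\qquad\beta_\omega=\sum_if_iA_i,\qquad s_0=\sigma\Big(\frac{\kappa\hat\gamma}k+\frac{\hat\tau}{\sqrt k}\Big).$$
Let $s\ge s_0$ depend only on the design, and let $\omega\in\mathcal W$. By (3) and (5), the vectors $\xi_iB_i/s$ satisfy, in the notation of Lemma 7,
$$D\le\frac{\sigma^2\hat\tau^2}{s^2}+\frac{\kappa\sigma\hat\gamma}s\le2k.$$
The same holds for $\xi_iA_i/s$, since $\sum A_iA_i^\top\preceq S_\omega^{-1}$. Lemma 7 and Cauchy–Schwarz yield
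$$E\big[e^{6F(\omega,\xi/s)}\mid X_1,\dots,X_N\big]\le\exp\big(Ck+6\|\beta_\omega\|/s\big).\tag{11}$$

*Centred noise.* Here $\beta_\omega=0$. Take $s=s_0$. Averaging (11) gives
$$E\big[\Psi(\xi/s)\,\mathbf 1\{\text{regular}\}\big]\le e^{C_0k},\tag{12}$$
where $C_0$ is absolute and **does not depend on $C_1$**.

*Misspecified noise.* Now the norm is $\|\cdot\|_\Sigma$ and $b>0$. We prove (12) for a larger $s$. Admissibility is equivariant under linear changes of coordinates, so assume $\Sigma=I$. Put
$$\eta=\frac k{b\sqrt{N(d+k)}},\qquad s=s_0+\frac{\hat\tau^2}\eta,\qquad Z_i=\eta\,\omega_if_iX_i,\qquad K=H(Z)+L(Z).$$
Under the joint law of the design and $\omega\sim\mu$, the $Z_i$ are independent. They are centred because $E[\xi X]=0$. They also satisfy $D\le\eta^2b^2N+\eta b\sqrt{Nd}\le2k$. Lemma 7 and Cauchy–Schwarz give $Ee^{12K}\le e^{Ck}$.

Fix a regular design and $\omega\in\mathcal W$ with $\beta=\beta_\omega\ne0$. Let $v=\beta/\|\beta\|$ and $q=(\beta^\top S_\omega\beta)^{1/2}$, so that $\|\beta\|\le\hat\tau q$. The set $J=\{i:|\langle v,Z_i\rangle|>2\}$ has at most $M_0(Z)\le K$ elements. Therefore
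$$q^2=\sum_i\omega_if_i\langle\beta,X_i\rangle\le\frac{\|\beta\|}\eta L(Z)+\sum_{i\in J}\omega_i|f_i|\,|\langle\beta,X_i\rangle|\le\frac{\hat\tau qK}\eta+b\sqrt K\,q.$$
Since $b\le\sigma$, it follows that
$$\|\beta\|\le\frac{\hat\tau^2K}\eta+b\hat\tau\sqrt K\le s(K+\sqrt{kK})\le s(2K+k).$$
Insert this into (11), and average over the design and $\omega$. This proves (12), after enlarging $C_0$ independently of $C_1$.

*Conclusion.* Fix an integer $C_1\ge C_0+2$. By (12) and Markov's inequality, the probability that the design is regular and $(w^*,s)$ is not admissible is at most $e^{1-m+C_0k}\le\delta/2$.

In the centred case, (7) and (9) give, with probability at least $1-\delta$,
$$\|\hat w-w^*\|\le2ms_0=2C_1\sigma(\kappa\hat\gamma+\sqrt k\,\hat\tau)\le C\kappa\sigma\sqrt{n/N}\,\Gamma_{n,\delta}.$$
This proves Theorem 3. With (1), it also proves Theorem 1 for $b=0$.

For $b>0$, use (10) as well. The total failure probability is at most $\delta/2+\delta/4+\delta/4$. The additional error is
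$$\frac{2m\hat\tau^2}\eta\le\frac{Cb}{\lambda_{n,\delta}}\sqrt{\frac{d+k}N}.$$
Squaring and using (1) proves Theorem 1. ∎

### Corollary 2

For every $n$,
$$c\,\frac{\sigma^2(d+k)}n\le G_{n,\delta}\le C\,\frac{\sigma^2(d+k)}{n\lambda_{n,\delta}}.\tag{13}$$
The upper bound follows from (1) and the chi-square tail bound. The lower bound is known (see [EME, §1]), and here is a short proof.

Assume $\Sigma=I$ and $\Gamma_{n,\delta}<\infty$. Since $P(\operatorname{Tr}S_n\le4nd)\ge3/4$ and $\sqrt\delta\le1/2$, the set in Lemma 9 contains a matrix $S$ with $\operatorname{Tr}S\le4nd$. Then $\tau(S)^2\ge1/(4n)$. By (4), $\gamma(S)^2\ge\frac2\pi\operatorname{Tr}S^{-1}\ge d/(2\pi n)$. Lemma 9 and (1) give the lower bound.

In (a), the first inequality holds because $\mathcal P_G\subset\mathcal P_2^0$. For the second, let $n=n_{\varepsilon,\delta}(\mathcal P_G)$. Since $\varepsilon\le\sigma^2$, (13) gives $n\ge ck$. Apply Theorem 1 with $N$ a large absolute multiple of $n$.

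For (b), apply Theorem 1 with $n=n^*$ and $b=\sigma$, and use both sides of (13). ∎

### Corollary 4

Taylor's formula and homogeneity give
$$e(s+t)-e(s)-e'(s)t=t^2\int_0^1(1-y)|s+yt|^{p-2}\,dy\asymp_p|s|^{p-2}t^2+|t|^p.$$
Write $|v|_q=(E|\langle v,X\rangle|^q)^{1/q}$ and $Q(v)=\sigma^{p-2}|v|_2^2+|v|_p^p$. The linear term has mean zero at $w^*$. Thus $\mathcal E(w^*+v)\le C_pQ(v)$ on $\mathcal Q_p$, and $\mathcal E(w^*+v)\ge c_pQ(v)$ on $\mathcal P_G$.

Let $G=R^*_{n,\delta}(\mathcal P_G)>0$, which we may assume finite. Use the norm
$$\|v\|=(\sigma^{p-2}/G)^{1/2}|v|_2+G^{-1/p}|v|_p.$$
The exact Gaussian formula of [EME] gives $\sigma\Gamma_{n,\delta}\le C_p$.

To verify (3), let $q\in\{2,p\}$ and $W_q=\big\|(\sum_i\langle z_i,\cdot\rangle^2)^{1/2}\big\|_{L^q(P_X)}$. The inequalities of Khintchine and Minkowski give
$$E\Big[\big|\textstyle\sum_i\epsilon_i\xi_iz_i\big|_q\,\Big|\,X_1,\dots,X_N\Big]\le C_p\sigma W_q.$$
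Jensen's inequality gives $E|\sum g_iz_i|_q\ge\sqrt{2/\pi}\,W_q$.

So Theorem 3 applies with noise level $C_p\sigma$ and $\kappa\le C_p$. It gives $\|\hat w-w^*\|\le C_p\sqrt{n/N}$ with probability at least $1-\delta$. The claim follows because $Q(v)\le G(\|v\|^2+\|v\|^p)$ and $n\le N$. ∎

### Proposition 6

For $a\in\mathbb R^N$, let $\varphi(a)$ be the sum of its entries after clipping them at the $(m+1)$-th smallest and $(m+1)$-th largest entries. The estimator $\tilde w$ of [EME] minimizes $\sup_{w'}\Delta(w,w')$, where
$$\Delta(w,w')=\varphi\Big(\big(e(\langle w,X_i\rangle-Y_i)-e(\langle w',X_i\rangle-Y_i)\big)_i\Big).$$

The map $\varphi$ is odd and homogeneous. If $a'\ge0$, then $\varphi(a+a')-\varphi(a)$ is at least the sum of the $N-2m$ smallest entries of $a'$. Indeed, this sum bounds from below every slope of the piecewise linear function $t\mapsto\varphi(a+ta')$.

Assume $\Sigma=I$ and $\lambda_{n,\delta}>0$. Put $\eta=k/(\sigma\sqrt{N(d+k)})$ and $Z_i=\eta\xi_iX_i$. These vectors are centred and have $D\le2k$. For $C_1$ large, Lemma 7 gives $H(Z)+L(Z)\le m$ with probability at least $1-\delta/2$.

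On this event, for each unit vector $v$, at most $m$ of the numbers $\langle v,Z_i\rangle$ lie outside $[-2,2]$. Both clipping levels of $\varphi$ then lie in $[-2,2]$. Clipping at these levels differs from applying $\psi$ in at most $2m$ entries, each by at most $4$. Hence, with $M=9m/\eta$,
$$\big|\varphi\big((\xi_i\langle v,X_i\rangle)_i\big)\big|\le M\|v\|\quad\text{for all }v.$$

Put $\alpha=N\lambda_{n,\delta}/256$. By Lemma 10, with probability at least $1-\delta/2$, for every $v$, any $N-2m$ of the numbers $\frac12\langle v,X_i\rangle^2$ sum to at least $\alpha\|v\|^2$. On both events,
$$\Delta(w^*+v,w^*)\ge\alpha\|v\|^2-M\|v\|\quad\text{for all }v.$$
By oddness, $\sup_{w'}\Delta(w^*,w')\le M^2/(4\alpha)$. Minimality of $\tilde w$ then gives $\Delta(\tilde w,w^*)\le M^2/(4\alpha)$. So $\|\tilde w-w^*\|\le2M/\alpha$, which is the claim. ∎

## 7. Proof of Proposition 5

**(a)** Put
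$$q=\frac1N\max\Big\{\frac d8,\ \frac12\log\frac1{3\delta}\Big\}.$$
Then $q\asymp(d+k)/N$ and $q\le\lambda/2$. Define $M>0$ by $qM^2=1-2\lambda(1-q)$. Then $qM^2\ge1/2$, so $M\ge2$ and $qM\ge\sqrt{q/2}$.

Let $T=M$ with probability $q$, and $T=\sqrt{2\lambda}$ otherwise. Set $X=\sqrt d\,T\mathbf e_J$, with $J$ independent and uniform on $[d]$. Then $\Sigma=I$. For $n\ge8d\log(2d/\delta)$, Chernoff's bound shows that, with probability at least $1-\delta/2$, every index occurs at least $n/(2d)$ times. Thus $\lambda_{n,\delta}\ge\lambda$.

Let $t=b\sqrt q/(3\lambda)$. For $\zeta\in\{\pm1\}^d$, define
$$Y=\frac{t\,\zeta_J}{qM}\,\mathbf 1\{T=M\}.$$
Then $w^*=E[XY]=t\zeta/\sqrt d$. The absolute value of the noise is either $t\sqrt{2\lambda}$ or $2t\lambda(1-q)/(qM)$. Both are at most $b$, so these laws belong to $\mathcal P_2^b$.

Draw $\zeta$ uniformly. Let $A$ be the event that at most $d/2$ observations have $T=M$. If $q=d/(8N)$, Markov's inequality gives $P(A)\ge3/4$. Otherwise, $P(A)\ge(1-q)^N\ge e^{-2qN}=3\delta$. In both cases $P(A)>2\delta$.

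On $A$, at least $d/2$ of the signs remain independent and uniform given the data. For any estimator $\hat w$, with conditional probability at least $1/2$, at least half of these satisfy $\zeta_j\hat w_j\le0$. In that case $\mathcal E(\hat w)\ge t^2/8$. Some fixed $\zeta$ therefore has $P(\mathcal E(\hat w)\ge t^2/8)>\delta$, which proves (a).

*Remark.* For this design and these $n$, (13) bounds the first term of Theorem 1 by $C\sigma^2(d+k)/(N\lambda)$. So misspecification can cost an unbounded factor over Gaussian noise. For $d=1$ the design has $\theta^2\le1/(2\lambda)$. The factor $\theta^2$ in the excess-risk bound that [EME, §1] quotes from [OR] must therefore be of order at least $\theta^4$.

**(b)** Let $0<\eta<\delta/2$. Let $X$ be Bernoulli$(q)$, where $(1-q)^n=\delta-\eta$. Whenever $S_n\ne0$ we have $S_n\ge1$. Hence $G_{n,\delta}\le\sigma^2\log(2/\eta)$.

Put $q_1=nq(1-q)^{n-1}$, $r=4\eta/q_1$ and $h=\sigma/\sqrt r$. As $\eta\to0$, both $q$ and $q_1$ have positive limits, so we may assume $r\le1/2$.

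Given an estimator, let $y_0$ be its output on the all-zero sample, and put $y=y_0+2h$. Define two laws $P_\pm$ as follows. If $X=0$, then $Y=0$. If $X=1$, then $Y=y$ with probability $r$, and $Y=y\pm h$ otherwise. Both laws lie in $\mathcal P_2^0$, with $w^*_\pm=y\pm(1-r)h$.

On the all-zero sample, the estimator errs by at least $h$ under both laws. Now consider the samples in which exactly one $X_i$ equals $1$ and its response is $y$. Each has the same probability under both laws, and their total probability is $q_1r=4\eta$. On each of them, the estimator errs by at least $h/2$ under at least one law.

Under one of the two laws, the error is therefore at least $h/2$ with probability at least $\delta-\eta+2\eta>\delta$. Consequently,
$$R^*_{n,\delta}(\mathcal P_2^0)\ge\frac{qh^2}8=\frac{qq_1\sigma^2}{32\eta}.$$
Letting $\eta\to0$ proves (b). ∎

## References

- **[ACCFR]** M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, L. Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. *Comm. Math. Phys.* 92, 1983.
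- **[BLM]** S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- **[CFM]** D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.* 214, 2004.
- **[EME]** A. El Hanchi, C. J. Maddison, M. A. Erdogdu. Minimax linear regression under the quantile risk. *COLT*, 2024.
- **[HS]** D. Hsu, S. Sabato. Loss minimization and parameter estimation with heavy tails. *JMLR* 17, 2016.
- **[KR]** T. Klein, E. Rio. Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33, 2005.
- **[LL]** G. Lecué, M. Lerasle. Robust machine learning by median-of-means: theory and practice. *Ann. Statist.* 48, 2020.
- **[LM1]** G. Lugosi, S. Mendelson. Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* 22, 2020.
- **[LM2]** G. Lugosi, S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49, 2021.
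- **[Mi]** S. Minsker. Geometric median and robust estimation in Banach spaces. *Bernoulli* 21, 2015.
- **[MVZ]** J. Mourtada, T. Vaškevičius, N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919.
- **[OR]** R. I. Oliveira, L. Resende. Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710.
- **[PP]** J. Park, H. T. Pham. A proof of the Kahn–Kalai conjecture. *J. Amer. Math. Soc.* 37, 2024.
- **[TLSJ]** A. Tajdini, J. C. H. Lee, J. Scarlett, K. Jamieson. Optimal linear regression without a variance. arXiv:2611.27983.
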